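\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.8]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\newtheorem{NN}[thm]{}
\numberwithin{equation}{section}

\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\df}{\mathrm{def}}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\KK}{\mathcal K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ep}{\epsilon}
\newcommand{\ol}{\overline}

\begin{document}

\title{Near unperforation for $\ZZ$-stable $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a $\ZZ$-stable C*-algebra, and let $a,b\in\Cu(A)$ satisfy $2a\le 2b$ and $3a\le 3b$. Antoine, Perera and Thiel conjectured that $a\le b$, that is, that $\Cu(A)$ is nearly unperforated. We show that the conjecture is false, and we identify the obstruction. Suppose that $A$ is separable and that all its quotients are stably finite. Then $\Cu(A)$ is nearly unperforated if and only if, for every hereditary subalgebra $B$ of $A\otimes\KK$ and every ideal $J$ of $B$ with unital quotient, each coset of $nK_1(B/J)$ contains classes whose index has an arbitrarily small upper bound. The condition is sufficient for all $\ZZ$-stable C*-algebras, so the conjecture does hold in stable rank one. Moreover, every numerical semigroup has the form $\{k: k[p]\le k[q]\}$ for projections $p,q$ over a unital nuclear $\ZZ$-stable C*-algebra of real rank zero with exactly one nontrivial ideal.
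\end{abstract}

\maketitle

\section{Introduction}

Let $p$ and $q$ be projections in a von Neumann algebra. If the direct sum of $k$ copies of $p$ is subequivalent to the direct sum of $k$ copies of $q$, then $p$ is subequivalent to $q$. For C*-algebras this fails already for vector bundles over compact spaces, and one asks how much of it can be recovered under a regularity assumption. The natural setting is the Cuntz semigroup $\Cu(A)$.

R{\o}rdam \cite{R2} proved that if $A$ absorbs the Jiang--Su algebra $\ZZ$, then $\Cu(A)$ is almost unperforated: $(k+1)a\le kb$ implies $a\le b$. This result needs a gap between $a$ and $b$. In their study of regularity properties of Cuntz semigroups, Antoine, Perera and Thiel \cite{APT} introduced a stronger property which needs none. The semigroup $\Cu(A)$ is \emph{nearly unperforated} if
\[
2a\le 2b\quad\text{and}\quad 3a\le 3b\quad\text{imply}\quad a\le b .
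\]
They proved this for several classes of $\ZZ$-stable C*-algebras, including the simple ones and those of real rank zero and stable rank one \cite[Corollary 5.6.15]{APT}. They conjectured that it holds for every $\ZZ$-stable C*-algebra \cite[Conjecture 5.6.18]{APT}. Very recently, Liu and Zhang \cite{LZ} confirmed the conjecture for separable locally subhomogeneous algebras.

In this paper we show that the conjecture is false, and we determine when its conclusion holds. Let $B$ be a hereditary subalgebra of $A\otimes\KK$, let $J$ be an ideal of $B$ with unital quotient, and let $\partial:K_1(B/J)\to K_0(J)$ be the index map. For separable exact $A$, the relevant condition is the following. For every $y\in K_1(B/J)$, every $n\ge1$ and every full positive element $r$ of $J\otimes\KK$, there is $y'\in y+nK_1(B/J)$ such that
\[
\tau(\partial y')\le d_\tau(r)\quad\text{for all densely finite lower semicontinuous traces $\tau$ on $J$.}
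\]
Definition \ref{small} gives a form of the condition which does not use traces and applies to all C*-algebras. We prove that, for $\ZZ$-stable $A$, the condition implies near unperforation. If $A$ is separable and its quotients are stably finite, it is also necessary (Theorem \ref{main}). In particular, the conjecture holds for all $\ZZ$-stable C*-algebras of stable rank one, with no assumption on the real rank. The theorem of Liu and Zhang is another special case.

The method comes from the work of Lin and Niu \cite{LN} on homomorphisms into simple $\ZZ$-stable C*-algebras, which builds on Winter's localization technique \cite{W}. They first solve their problem after tensoring with two UHF-algebras of relatively prime types. The two solutions differ by a $K$-theory class. Once this class has been cancelled by a correction at each end, a homotopy lemma joins them to a solution over a dimension drop algebra. Only classes of small trace can be realized by such corrections, and this is where the determinant enters their invariant. We apply the same scheme to embeddings of Hilbert modules. The discrepancy now lies in $K_1(B/J)$, and a correction can be made when its index is small. Paths in dimension drop algebras were used for comparison problems earlier by Jiang \cite{J} and R{\o}rdam \cite{R2}.

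It is then natural to ask how badly the conjecture can fail. The set of integers $k$ with $ka\le kb$ is closed under addition, and near unperforation says that it is all of $\N$ as soon as it is cofinite. We show that every cofinite submonoid of $\N$ occurs, with $a$ and $b$ given by projections (Theorem \ref{range}). The algebras are unital, nuclear and of real rank zero, and all their quotients are stably finite. Thus, of the two rank hypotheses in \cite{APT}, real rank zero can be dropped and stable rank one cannot. The examples are extensions whose index map takes values of mixed sign, as in Spielberg's criterion for stable finiteness \cite{S}. Liu and Zhang \cite[Theorem C]{LZ} construct a nuclear, stably finite, $\ZZ$-stable algebra of real rank zero which is not locally subhomogeneous, and by their theorem our counterexamples are not locally subhomogeneous either. The simplest counterexample is Example \ref{toep}, which can be read independently of Sections 3--5.

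\section{Preliminaries}

\begin{NN}
Ideals are closed and two-sided, $\N=\{0,1,2,\dots\}$, and $B^+$ denotes $B$ with a new unit adjoined. When an ideal $J$ of $B$ is fixed, a bar denotes reduction modulo $J$ of an element, a Hilbert module or a module map. The $K_1$-class of a unitary $t$ is denoted by $[t]_1$. Hilbert modules are countably generated. An \emph{isometry} between them is a module map which preserves inner products; it need not be adjointable.
\end{NN}

\begin{NN}\label{cu}
We describe $\Cu(B)$ both by positive elements of $B\otimes\KK$ and by Hilbert $B$-modules; see \cite{CEI}. If $B$ is hereditary in $A\otimes\KK$, then $\Cu(B)$ is an ideal of $\Cu(A)$. Let $g$ be a positive compact operator on a Hilbert module $E$, and let $\ep>0$. The class of $\ol{(g-\ep)_+E}$ is way below $[E]$, and this module admits an isometry into every $F$ with $[E]\le[F]$. (Here, and in similar expressions, the long bar denotes closure.)

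For a positive adjointable operator $D$ on $E$, put $[D]=[\ol{DE}]$. For adjointable $T$ one has $\ol{T^*TE}\cong\ol{TE}$. It follows that
\begin{equation}\label{sub}
[D_1+D_2]\le[D_1]+[D_2]\quad\text{and}\quad [X^*DX]\le[D].
\end{equation}

An element $\rho\in\Cu(J)$ is \emph{full} if it generates $\Cu(J)$ as an ideal. In that case, every element which is way below some element of $\Cu(J)$ is dominated by a finite multiple of $\rho$. In particular, suppose that $[R]$ is full in $\Cu(J)$, that $d\in M_j(J)_+$ and that $\ep>0$. Then $\ol{(d-\ep)_+B^j}$ admits an isometry into some $R^m$. The images of the columns of $(d-\ep)_+^{1/2}$ form a $j$-tuple $Y$ in $R^m$ whose Gram matrix $Y^*Y$ satisfies
\begin{equation}\label{fill}
\|Y^*Y-d\|\le\ep .
\end{equation}
\end{NN}

\begin{NN}\label{nu}
If $\Cu(A)$ is nearly unperforated and $ka\le kb$ for all large $k$, then $a\le b$. Indeed, if the inequality holds for all $k>k_0\ge1$, then it holds for $2k_0$ and $3k_0$, and hence for $k_0$.
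\end{NN}

\begin{NN}\label{Z}
For relatively prime integers $k$ and $l$, let
\[
Z_{k,l}=\{f\in C([0,1],M_k\otimes M_l): f(0)\in M_k\otimes1,\ f(1)\in1\otimes M_l\}.
\]
By \cite[Theorem 2.1 and Proposition 2.2]{R2}, $Z_{k,l}$ embeds unitally into $\ZZ$, and $\ZZ$ contains a positive element $h$ whose spectrum is $[1/4,1/2]$ and whose spectral distribution is normalized Lebesgue measure. We fix such an $h$.

If $B$ is $\ZZ$-stable, there is an isomorphism $\theta:B\to B\otimes\ZZ$ which is approximately unitarily equivalent, by multipliers, to $x\mapsto x\otimes1$; see \cite{JS,TW}. It maps an ideal $J$ onto $J\otimes\ZZ$, and it agrees with $x\mapsto x\otimes 1$ on $\Cu(B)$, $\Cu(J)$ and $K_1(B/J)$. We use $\theta$ to identify $B$ with $B\otimes\ZZ$. For separable algebras, $\ZZ$-stability passes to hereditary subalgebras and to extensions \cite{TW}.
\end{NN}

\begin{NN}\label{mult}
Recall that $\Cu(\ZZ)=\N\sqcup(0,\infty]$, where a real number $\alpha$ stands for the noncompact class of rank $\alpha$; see \cite[Section 7.3]{APT}. This class dominates every class of smaller rank, and it is dominated by every class of rank at least $\alpha$. Let $H_\alpha$ be a Hilbert $\ZZ$-module representing it. For $\alpha\le1$ we take $H_\alpha=\ol{h_\alpha\ZZ}$, where $h_\alpha$ is a positive function of $h$.

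Let $B$ be $\ZZ$-stable. For a Hilbert $B$-module $E$, denote by $\alpha\odot E$ the module $E\otimes H_\alpha$, regarded as a $B$-module through $\theta$. The resulting operation $\alpha\odot u$ on $\Cu(B)$ is additive and order preserving in each variable, and for $m\in\N$,
\begin{equation}\label{odot}
\alpha\odot u\le mu\ \text{ if }\alpha\le m,\qquad mu\le\alpha\odot u\ \text{ if }m<\alpha .
\end{equation}
In particular, for every full $\rho\in\Cu(J)$ and every $m\ge1$ there is a full $\sigma\in\Cu(J)$ with $m\sigma\le\rho$, namely $\sigma=\frac1m\odot\rho$.
\end{NN}

\section{Index maps}

\begin{defn}\label{small}
A \emph{pair} of a C*-algebra $A$ is a couple $(B,J)$, where $B$ is a $\sigma$-unital hereditary subalgebra of $A\otimes\KK$ and $J$ is an ideal of $B$ such that $B/J$ is unital (or zero).

A \emph{lift} of $y\in K_1(B/J)$ is a contraction $x\in M_N(B^+)$, for some $N$, whose image in $M_N(B^+/J)$ is a unitary of class $y$. For $\rho\in\Cu(J)$, we write
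\[
\Ind(y)\le\rho
\]
if $y$ has a lift $x$ with $[1-x^*x]\le\rho$.

The pair \emph{has small indices} if, for every $y\in K_1(B/J)$, every $n\ge1$ and every full $\rho\in\Cu(J)$, there is $y'\in y+nK_1(B/J)$ with $\Ind(y')\le\rho$.
\end{defn}

The relation $\Ind(y)\le\rho$ is modelled on the comparison of $K_0$-classes with positive elements in Robert's augmented Cuntz semigroup \cite{Rob}. We will not need that semigroup.

\begin{NN}\label{trim}
Let $x$ be a lift of $y$, and put $c=1-x^*x$. Then $x_1=x\max(x^*x,1/2)^{-1/2}$ is also a lift of $y$, and $1-x_1^*x_1=(2c-1)_+$. So if $\Ind(y)\le[R]$, then $y$ has a lift $x_1$ such that $\ol{(1-x_1^*x_1)B^N}$ admits an isometry into $R$.
\end{NN}

For the rest of this section, $(B,J)$ is a pair with $B$ separable and $\ZZ$-stable. Lemmas \ref{thin}--\ref{conv} are needed only for the necessity of our condition and for its description by traces.

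\begin{defn}
The \emph{defect} of an adjointable contraction $X:E\to F$ is $\df(X)=[1-X^*X]$. By (\ref{sub}), one has $\df(YX)\le\df(X)+\df(Y)$.

A Hilbert $B$-module $E$ is \emph{thin} if, for every full $\rho\in\Cu(J)$, there is a compact positive contraction $g$ on $E$ with $[1-g]\le\rho$. By \ref{mult}, finite direct sums of thin modules are thin.
\end{defn}

\begin{lem}\label{thin}
Let $E$ be thin, and let $\sigma\in\Cu(J)$ be full.
\begin{enumerate}
\item If $[E]\le[F]+\sigma$, there is an adjointable contraction $X:E\to F$ with $\df(X)\le2\sigma$.
\item If $\bar E=0$, then $[E]\le m\sigma$ for some $m$, and $\alpha\odot E$ is thin for all $\alpha\in(0,1]$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a compact positive contraction $g$ with $[1-g]\le\sigma$, and put $g_1=(2g-1)_+$.

(1) Write $\sigma=[R]$. By \ref{cu}, there is an isometry $v:\ol{g_1E}\to F\oplus R$. The operator $vg_1^{1/2}$ is compact, and its defect is $[1-g_1]=[1-g]\le\sigma$. Compose it with the projection onto $F$, whose defect is $\sigma$.

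(2) The operator $g_1+(1-g)$ is invertible, so $[E]\le[g_1]+\sigma$. Since $[g_1]\ll[E]\in\Cu(J)$, we get $[E]\le m\sigma$ for some $m$. Put $g'=\min(h_\alpha/\ep,1)$, acting on $H_\alpha$. For small $\ep$, the rank of $\ol{(1-g')H_\alpha}$ is less than $1/m$. Then
\[
[1-g\otimes g']=[(1-g)\otimes g'+1\otimes(1-g')]\le\alpha\odot\sigma+\tfrac1m\odot(m\sigma)\le2\sigma .
\]
Since $\sigma$ was an arbitrary full element, $\alpha\odot E$ is thin by \ref{mult}.
\end{proof}

\begin{lem}\label{model}
Every $y\in K_1(B/J)$ has a lift $x\in M_N(B^+)$ with the following properties. The modules
\[
C=\ol{(1-x^*x)B^N}\quad\text{and}\quad C'=\ol{(1-xx^*)B^N}
\]
are thin, and there are a thin submodule $F\subset B^N$ with $\bar F=(B/J)^N$ and a unitary $U:F\oplus C'\to F\oplus C$ with $[\bar U]_1=y$.
\end{lem}

\begin{proof}
By \ref{Z}, it suffices to construct these objects over $B\otimes\ZZ$. For a positive contraction $\gamma\in M_N(B)$, put $\hat\gamma=(\gamma\otimes1-1\otimes h)_+$. We first claim that if $\bar\gamma$ is a projection, then $E=\ol{\hat\gamma(B\otimes\ZZ)^N}$ is thin.

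For an open interval $I$, denote by $\gamma[I]$ the result of applying to $\gamma$ a positive function with open support $I$, and similarly for $h$. Let $\rho\in\Cu(J)$ be full. Since $\gamma-\gamma^2\in M_N(J)$ and $\gamma[(\frac18,\frac34)]\precsim(\gamma-\gamma^2-\frac1{16})_+$, the class $u$ of $\gamma[(\frac18,\frac34)]$ satisfies $u\le m\rho$ for some $m$.

Let $0<\ep<1/16$, and put $g=\min(\hat\gamma/\ep,1)$. The module $\ol{(1-g)E}$ corresponds to the open subset $\{(s,t):0<s-t<\ep\}$ of $\mathrm{sp}(\gamma)\times\mathrm{sp}(h)$. This set is covered by the rectangles $I_i'\times I_i$, where
\[
I_i=((i-1)\ep,(i+1)\ep),\qquad I_i'=((i-1)\ep,(i+2)\ep),
\]
and $i$ runs over the integers for which $I_i$ meets $[1/4,1/2]$. Each $h[I_i]$ has rank at most $8\ep$. The intervals $I_i'$ lie in $(\frac18,\frac34)$, and they fall into three families of disjoint intervals. Hence
\[
[1-g]\le\sum_i\big[\gamma[I_i']\otimes h[I_i]\big]\le(9\ep)\odot(3u)\le(27m\ep)\odot\rho .
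\]
This is at most $\rho$ for small $\ep$, which proves the claim.

Let $\beta\in B$ be a positive contraction with $\bar\beta=1$, and let $B_0$ be the hereditary subalgebra generated by $(\beta-1/2)_+$. It maps onto $B/J$, so $y$ has a lift $x_0\in1+M_N(B_0)$. Put
\[
x=(x_0\otimes1)\max\big(x_0^*x_0\otimes1,\ 1\otimes(1-h)\big)^{-1/2}\ \in\ 1+M_N(B_0\otimes\ZZ).
\]
This is a lift of $y$. With $c_0=1-x_0^*x_0$ and $c_0'=1-x_0x_0^*$, one has
\[
c:=1-x^*x=\hat c_0\,(1\otimes(1-h))^{-1}\quad\text{and}\quad c':=1-xx^*=\hat c_0'\,(1\otimes(1-h))^{-1}.
\]
So $C$ and $C'$ are thin by the claim. The module $F=(\ol{\hat\beta(B\otimes\ZZ)})^N$ is also thin, and it has the required reduction because $1-h$ is invertible.

Since $\hat\beta\ge(\beta-1/2)_+\otimes1$, the elements $x-1$, $c$ and $c'$ are compact operators on $F$. Thus
\[
\begin{pmatrix}x&-c'^{1/2}\\ c^{1/2}&x^*\end{pmatrix}
\]
is a unitary on $F\oplus F$. As $x^*c'=cx^*$, it maps $F\oplus C'$ into $F\oplus C$, and its adjoint maps $F\oplus C$ into $F\oplus C'$. Let $U$ be its restriction. Then $\bar U=\bar x$.
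\end{proof}

\begin{lem}\label{conv}
Let $E\subset B^N$ be a thin submodule, and let $X$ be an adjointable contraction on $E$ such that $\bar X$ is unitary. Then $\Ind([\bar X]_1)\le\df(X)+2\sigma$ for every full $\sigma\in\Cu(J)$.
\end{lem}

\begin{proof}
Regard the compact operators on $E$ as a hereditary subalgebra of $M_N(B)$. Choose $g$ as in the proof of Lemma \ref{thin}. Then $\bar g$ is the projection of $(B/J)^N$ onto $\bar E$. Put $g_1=(2g-1)_+$ and $g_0=(1-2g)_+\in M_N(B^+)$, so that $g_0g_1=0$. Define
\[
x=g_1^{1/2}Xg_1^{1/2}+g_0^{1/2}.
\]
This is a contraction with $\bar x=\bar X+(1-\bar g)$, so it is a lift of $[\bar X]_1$. Moreover,
\[
1-x^*x=2\min(g,1-g)+g_1^{1/2}(1-X^*X)g_1^{1/2}+g_1^{1/2}X^*(1-g_1)Xg_1^{1/2}.
\]
By (\ref{sub}), the classes of the three terms are at most $\sigma$, $\df(X)$ and $\sigma$.
\end{proof}

\begin{NN}\label{pairing}
Denote by $\widetilde T(J)$ the cone of densely finite lower semicontinuous traces on $J$. Recall that the pairing of $\tau\in\widetilde T(J)$ with the index of $y$ is given by
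\begin{equation}\label{pair}
\tau(\partial y)=d_\tau(1-x^*x)-d_\tau(1-xx^*),
\end{equation}
where $x$ is any lift of $y$ for which both terms are finite.

We use three facts on a $\ZZ$-stable algebra $J$. Its Cuntz semigroup is almost unperforated \cite[Theorem 4.5]{R2}. Consequently, $u\le v$ in $\Cu(J)$ whenever $u\le\infty v$ and $\lambda(u)<1$ for all functionals $\lambda$ with $\lambda(v)=1$ \cite[Proposition 6.2]{ERS}. Finally, if $J$ is exact, every functional is of the form $d_\tau$ for a lower semicontinuous trace $\tau$; see \cite[Theorem 4.4]{ERS}, \cite{H} and \cite[Remark 2.29]{BK}.
\end{NN}

\begin{lem}\label{trace}
Suppose that $B$ is also exact. Then $(B,J)$ has small indices if and only if, for all $y\in K_1(B/J)$, all $n\ge1$ and all full $\rho\in\Cu(J)$, there is $y'\in y+nK_1(B/J)$ such that
\[
\tau(\partial y')\le d_\tau(\rho)\quad\text{for all }\tau\in\widetilde T(J).
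\]
\end{lem}

\begin{proof}
If $\Ind(y')\le\rho$, apply (\ref{pair}) to the lift $x_1$ of \ref{trim}. This gives $\tau(\partial y')\le d_\tau(\rho)$.

Conversely, let $\sigma$ be full, and suppose that $\tau(\partial y')\le d_\tau(\sigma)$ for all $\tau\in\widetilde T(J)$. By \ref{mult}, it suffices to show that $\Ind(y')\le6\sigma$. Apply Lemma \ref{model} to $y'$, and put $v=[C']+2\sigma$. A functional $d_\tau$ with $d_\tau(v)=1$ is finite and nonzero on the full element $\sigma$, so $\tau\in\widetilde T(J)$. By Lemma \ref{thin}(2), formula (\ref{pair}) applies, and
\[
d_\tau(C)\le d_\tau(C')+d_\tau(\sigma)<1 .
\]
Hence $[C]\le[C']+2\sigma$. Lemma \ref{thin}(1) gives a contraction $X:C\to C'$ of defect at most $4\sigma$. Now apply Lemma \ref{conv} to the operator $(1\oplus X)U$ on $F\oplus C'$.
\end{proof}

\section{Homotopy lemma}

In this section $(B,J)$ is an arbitrary pair. We fix a Hilbert $B$-module $R$ whose class is a full element of $\Cu(J)$, an element $a\in M_2(B)_+$, and a projection $p\in M_2(B/J)$ with $p\bar a=\bar a$.

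\begin{defn}\label{models}
We identify $M_{1,2}(B)\otimes M_n$ with $M_{n,2n}(B)$. Its elements are $2n$-tuples of vectors in $B^n$, so isometries can be applied to them.

An \emph{$\ep$-model of size $n$} is an element $X\in M_{1,2}(B)\otimes M_n$ with $\|X^*X-a\otimes1_n\|\le\ep$. A \emph{margin} for $X$ is an isometry $R\to B^n$ whose range is orthogonal to the columns of $X$. The range of a margin lies in $J^n$.

A \emph{frame of size $n$} is an element $w\in M_{1,2}(B/J)\otimes M_n$ with $ww^*=1_n$ and $w^*w=p\otimes1_n$. The model $X$ \emph{lies over} $w$ if $\bar X=w(\bar a^{1/2}\otimes1_n)$.
\end{defn}

\begin{lem}\label{join}
Let $\ep>0$, and let $X$ and $X'$ be $\ep$-models of the same size. Suppose that both have margins and that $\bar X=\bar X'$. Then, for all large $N$, the models $X\otimes1_N$ and $X'\otimes1_N$ are joined by a continuous path of $2\ep$-models.
\end{lem}

\begin{proof}
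The matrix $D=X-X'$ has entries in $J$. By (\ref{fill}), there is a tuple $Y$ in some $R^m$ with $\|Y^*Y-D^*D\|\le\ep$. Let $N>m$. We change the $N$ direct summands from $X$ to $X'$ one at a time.

While one summand moves, each of the other $N-1$ summands equals $X$ or $X'$. Their margins give an isometry of $R^m$ into the other $N-1$ coordinates, with range orthogonal to those summands. Let $Y'$ be the image of $Y$ under this isometry. Move the chosen summand along
\[
X_s=(1-s)X+sX'+\sqrt{s(1-s)}\,Y',\qquad s\in[0,1].
\]
The tuple $X_s$ is orthogonal to the other summands, and
\[
X_s^*X_s=(1-s)X^*X+sX'^*X'+s(1-s)(Y^*Y-D^*D).
\]
So the whole direct sum remains a $2\ep$-model.
\end{proof}

\begin{thm}\label{glue}
Let $\ep>0$, and let $k,l\ge2$ be relatively prime. Let $X$ and $X'$ be $\ep$-models of sizes $k$ and $l$, with margins, lying over frames $w$ and $w'$. Suppose that the unitary
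\[
t=(1_k\otimes w')(w\otimes1_l)^*\in M_k\otimes M_l\otimes(B/J)
\]
has class zero in $K_1(B/J)$. Then there is $\xi\in M_{1,2}(B\otimes\ZZ)$ such that $\|\xi^*\xi-a\otimes1\|\le2\ep$.
\end{thm}

\begin{proof}
We may replace $X$ and $X'$ by $X\otimes1_{k^s}$ and $X'\otimes1_{l^s}$. The sizes remain relatively prime. After rearranging tensor factors, the effect on $X\otimes1_l$, on $1_k\otimes X'$ and on $t$ is to tensor each of them with $1_{(kl)^s}$.

For large $N$, the unitary $t\oplus1_{(N-1)kl}$ is connected to $1$. So is $t\otimes1_N$, which is a product of $N$ conjugates of it. After one replacement, we may therefore assume that $t$ is connected to $1$. Choose a continuous path of unitaries $T_s\in M_{kl}(B^+)$ such that $T_0=1$ and $\bar T_1$ acts as $t$ on $(B/J)^{kl}$.

Then $T_s(X\otimes1_l)$ is a path of $\ep$-models. Its endpoint has a margin and has the same reduction as $1_k\otimes X'$. By Lemma \ref{join}, after a second replacement there is a path of $2\ep$-models from $X\otimes1_l$ to $1_k\otimes X'$. This path is an element of $M_{1,2}(B\otimes Z_{k,l})$. Let $\xi$ be its image under a unital embedding of $Z_{k,l}$ into $\ZZ$.
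\end{proof}

\section{Near unperforation}

We first produce the two models required by Theorem \ref{glue}.

\begin{lem}\label{suff}
Let $A$ be a C*-algebra all of whose pairs have small indices. Let $a_0,b\in(A\otimes\KK)_+$ satisfy $k[a_0]\le k[b]$ for $k=2,3$. Then $[a_0\otimes1]\le[b\otimes1]$ in $\Cu(A\otimes\ZZ)$.
\end{lem}

\begin{proof}
Let $B$ be the hereditary subalgebra generated by $b$, and let $\ep>0$. Note that $[a_0]\le2[b]$. By R{\o}rdam's lemma \cite[Proposition 2.4]{R1}, there are an element $a_1\in M_2(B)_+$ which is Murray--von Neumann equivalent to $(a_0-\ep)_+$, and elements $x_k\in M_{1,2}(B)\otimes M_k$ with
\[
x_k^*x_k=a_1\otimes1_k,\qquad k=2,3.
\]
Put $a=(a_1-\ep)_+$.

\smallskip
\emph{Step 1: the ideal $J$.}
Let $g(s)=\min(s/\ep,1)$, and let $f(s)=((s-\ep)_+/s)^{1/2}$, with $f(0)=0$. Define
\[
X_k=x_kf(x_k^*x_k)\quad\text{and}\quad Z_k=(1-g(x_kx_k^*))(b\otimes1_k).
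\]
Then $X_k^*X_k=a\otimes1_k$, and $Z_k^*X_k=0$ because $(1-g)f=0$. Let $J$ be the ideal of $B$ generated by the entries of $Z_2$ and $Z_3$, and let $R=\ol{(Z_2\oplus Z_3)B^5}$. The class of $R$ is full in $\Cu(J)$.

Since $\bar Z_k=0$ and $b$ is strictly positive, $g(\bar x_k\bar x_k^*)$ is a unit for $M_k(B/J)$. So $(B,J)$ is a pair, and $\bar x_k\bar x_k^*\ge\ep$. It follows that $p=g(\bar a_1)$ is a projection with $p\bar a=\bar a$, that
\[
w_k=(\bar x_k\bar x_k^*)^{-1/2}\bar x_k
\]
is a frame, and that $X_k$ lies over $w_k$. Thus $X_5=X_2\oplus X_3$ is a $0$-model over $w_5=w_2\oplus w_3$, and the inclusion of $R$ in $B^5$ is a margin for it.

For a frame $w$ of size $n$, define
\[
\deg w=\big[(w\oplus w_2^{\oplus n})(w_3^{\oplus n})^*\big]_1\in K_1(B/J).
\]
A frame is homotopic to its conjugates by scalar unitaries, in particular by permutation matrices. Hence the degree is invariant under such conjugation, and it is additive under direct sums. Also $\deg(tw)=[t]_1+\deg w$ for every unitary $t\in M_n(B/J)$. Therefore $[w'w^*]_1=\deg w'-\deg w$ for frames of the same size.

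We will find $y\in K_1(B/J)$ and two $\ep$-models with margins, of relatively prime sizes $k$ and $l$, lying over frames of degrees $ky$ and $ly$.

\smallskip
\emph{Step 2: the first model.}
Since $(B,J)$ has small indices, there is $y\in K_1(B/J)$ such that
\[
y'=10y-2\deg w_5\quad\text{satisfies}\quad\Ind(y')\le[R].
\]
By \ref{trim}, $y'$ has a lift $x\in M_N(B^+)$ for which there is an isometry $v:\ol{cB^N}\to R$, where $c=1-x^*x$. Adding an identity matrix to $x$, we may assume that $N=5M$. Let $t$ be the unitary by which $\bar x$ acts on $(B/J)^N$.

Put $\tilde X=X_5^{\oplus M}$. The margins of its summands give an isometry $\iota:R^M\to B^N$ with range orthogonal to $\tilde X$. Define $\Theta:B^N\to B^N\oplus B^N$ by
\[
\Theta\zeta=\Big(x^M\zeta,\ \iota\big(vc^{1/2}\zeta,\ vc^{1/2}x\zeta,\ \dots,\ vc^{1/2}x^{M-1}\zeta\big)\Big).
\]
This is an isometry, because $\sum_{i<M}x^{*i}cx^i=1-x^{*M}x^M$. Its range is orthogonal to the tuple $(0,\tilde X)$, and its reduction is $(t^M,0)$.

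Hence the tuples $\Theta\tilde X$ and $(0,\tilde X)$ together form a $0$-model $X$ of size $k=10M$. The restriction of $\Theta\iota$ to one copy of $R$ is a margin for $X$. The model lies over the frame $w=t^Mw_5^{\oplus M}\oplus w_5^{\oplus M}$, and
\[
\deg w=My'+2M\deg w_5=ky .
\]

\smallskip
\emph{Step 3: the second model.}
Choose $j\ge2$ relatively prime to $k$, and so large that $y$, $\deg w_2$ and $\deg w_3$ are all represented by unitaries in $M_j(B/J)$. Then so is every element of the subgroup they generate. Take a direct sum of copies of $w_2$ and $w_3$ of total size $j$, and multiply it by a suitable unitary. This gives a frame $w_0$ of size $j$ and degree $jy$.

Lift $w_0$ to a contraction $z$ over $B$, and put $X_0=z(a^{1/2}\otimes1_j)$. Then $d=a\otimes1_j-X_0^*X_0$ is a positive matrix over $J$. By (\ref{fill}), there is a tuple $Y$ in some $R^m$ with $\|Y^*Y-d\|\le\ep$. Using the margins of the first $m$ summands of $X^{\oplus(m+1)}$, send $Y$ isometrically to a tuple $Y'$ in $B^{k(m+1)}$ which is orthogonal to $X^{\oplus(m+1)}$.

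The tuples $(X_0,Y')$ and $(0,X^{\oplus(m+1)})$ together form an $\ep$-model $X'$ of size $l=j+k(m+1)$. The last summand still provides a margin. The size $l$ is relatively prime to $k$, and $X'$ lies over the frame $w'=w_0\oplus w^{\oplus(m+1)}$, which has degree $ly$.

\smallskip
\emph{Step 4: gluing.}
The frames $w\otimes1_l$ and $1_k\otimes w'$ both have degree $kly$. So Theorem \ref{glue} gives $\xi\in M_{1,2}(B\otimes\ZZ)$ with $\|\xi^*\xi-a\otimes1\|\le2\ep$. Since $\xi\xi^*\in B\otimes\ZZ$, we obtain
\[
[(a_0-5\ep)_+\otimes1]=[(a-3\ep)_+\otimes1]\le[\xi^*\xi]\le[b\otimes1].
\]
As $\ep$ was arbitrary, the lemma follows.
\end{proof}

For the converse, we compare two modules whose classes differ by one $n$th of an index.

\begin{lem}\label{nec}
Let $(B,J)$ be a pair such that $B$ is separable and $\ZZ$-stable and $B/J$ is stably finite. If $\Cu(B)$ is nearly unperforated, then $(B,J)$ has small indices.
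\end{lem}

\begin{proof}
Let $y$, $n$ and $\rho$ be as in Definition \ref{small}. Choose a full $\sigma\in\Cu(J)$ with $(2n+6)\sigma\le\rho$. Apply Lemma \ref{model} to $-y$ to obtain $F$, $C$, $C'$ and $U$. By Lemma \ref{thin}(2), there is $m_0\ge 1$ with $[C],[C']\le m_0\sigma$, and the modules
\[
E=F\oplus(\tfrac1n\odot C)\quad\text{and}\quad E'=F\oplus(\tfrac1n\odot C')
\]
are thin submodules of $B^{2N}$.

Since $F\oplus C'\cong F\oplus C$, one has $[F]+k[C']=[F]+k[C]$ for all $k$. Let $m\ge2m_0$, and put $k=\lceil m/n\rceil$. By (\ref{odot}),
\[
m[E']\le m[F]+k[C']=m[F]+k[C]\le m[F]+\tfrac mn\odot[C]+2[C]\le m([E]+\sigma).
\]
By \ref{nu}, it follows that $[E']\le[E]+\sigma$. So Lemma \ref{thin}(1) gives a contraction $X_1:E'\to E$ with $\df(X_1)\le2\sigma$. Its reduction is an isometry of $(B/J)^N$. Since $B/J$ is stably finite, $\bar X_1$ is a unitary.

Next, (\ref{odot}) gives
\[
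[(\tfrac1n\odot C)^n]=1\odot[C]\le[C]\quad\text{and}\quad
[C']\le(1+\tfrac1{m_0})\odot[C']\le[(\tfrac1n\odot C')^n]+\sigma .
\]
Hence there are contractions $(\frac1n\odot C)^n\to C$ and $C'\to(\frac1n\odot C')^n$, each of defect at most $2\sigma$. Let $X_2$ be the composition
\[
E^n\longrightarrow F^n\oplus C\longrightarrow F^n\oplus C'\longrightarrow E'^n ,
\]
where the outer maps are given by these contractions and the identity of $F^n$, and the middle map is $1_{F^{n-1}}\oplus U^*$. Then $\df(X_2)\le4\sigma$, and $\bar X_2$ is a unitary of class $y$.

The contraction $X_1^{\oplus n}X_2$ on $E^n$ has defect at most $(2n+4)\sigma$. Its reduction is a unitary of class $y'=y+n[\bar X_1]_1$. By Lemma \ref{conv}, $\Ind(y')\le(2n+6)\sigma\le\rho$.
\end{proof}

\begin{thm}\label{main}
Let $A$ be a $\ZZ$-stable C*-algebra.
\begin{enumerate}
\item If every pair of $A$ has small indices, then $\Cu(A)$ is nearly unperforated.
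\item If $A$ is separable and $\Cu(A)$ is nearly unperforated, then every pair $(B,J)$ of $A$ with $B/J$ stably finite has small indices.
\end{enumerate}
In particular, if $A$ is separable and all its quotients are stably finite, then $\Cu(A)$ is nearly unperforated if and only if every pair of $A$ has small indices.
\end{thm}

\begin{proof}
By \ref{Z}, the map $x\mapsto x\otimes1$ induces an isomorphism $\Cu(A)\cong\Cu(A\otimes\ZZ)$. So (1) follows from Lemma \ref{suff}. In (2), the algebra $B$ is separable and $\ZZ$-stable, and $\Cu(B)$ is nearly unperforated because it is an ideal of $\Cu(A)$. So Lemma \ref{nec} applies. For the last statement, note that $B/J$ is a hereditary subalgebra of the stabilization of a quotient of $A$.
\end{proof}

For separable exact $A$, Lemma \ref{trace} turns this into the criterion stated in the introduction.

\begin{cor}\label{sr1}
Let $A$ be a $\ZZ$-stable C*-algebra. If the index map of every pair of $A$ vanishes, then $\Cu(A)$ is nearly unperforated. This is the case if $A$ has stable rank one.
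\end{cor}

\begin{proof}
If $\partial y=0$, then $y$ comes from $K_1(B)$. So it has a unitary lift, and $\Ind(y)\le0$.

If $A$ has stable rank one, then so does $M_N(B^+)$ for every pair $(B,J)$. Any lift of $y$ can be approximated by an invertible element, so $y$ comes from $K_1(B)$.
\end{proof}

\begin{cor}\label{tr0}
Let $A$ be a separable exact $\ZZ$-stable C*-algebra. Suppose that $\tau\circ\partial=0$ for every pair $(B,J)$ of $A$ and every $\tau\in\widetilde T(J)$. Then $\Cu(A)$ is nearly unperforated.
\end{cor}

\begin{proof}
Take $y'=y$ in Lemma \ref{trace}, and apply Theorem \ref{main}(1).
\end{proof}

\begin{rem}
Corollary \ref{sr1} contains the simple case of \cite{APT}, since there $J=0$ or $J=B$.

Corollary \ref{tr0} contains the theorem of Liu and Zhang \cite{LZ}. Indeed, suppose that $A$ is locally subhomogeneous, and let $I$ be the ideal of $A\otimes\KK$ generated by $J$. Extend $\tau$ to $I$. After approximating and normalizing, the image of $y$ in $K_1((A\otimes\KK)/I)$ has a lift $x$ over a separable subhomogeneous subalgebra $D$ of $A\otimes\KK$, which we cut down as in \ref{trim}. The elements $1-x^*x$ and $1-xx^*$ have the same rank in each irreducible representation of $D\cap I$. The restriction of $\tau$ to $D\cap I$ is an integral of traces of such representations, so $\tau(\partial y)=0$ by (\ref{pair}).

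We do not characterize near unperforation for algebras with infinite quotients. For these, Theorem \ref{main} gives a sufficient condition and a formally weaker necessary one.
\end{rem}

\section{The range of comparison sets}

For $a,b\in\Cu(A)$, put
\[
S(a,b)=\{k\in\N: ka\le kb\}.
\]
This is a submonoid of $\N$. A cofinite submonoid of $\N$ is called a \emph{numerical semigroup}. By \ref{nu}, $\Cu(A)$ is nearly unperforated exactly when $\N$ is the only numerical semigroup of the form $S(a,b)$. In this section we show that, for $\ZZ$-stable algebras, all of them occur.

\begin{lem}\label{proj}
Let $B$ be a unital C*-algebra, let $J$ be an AF ideal of $B$, and put $C=B/J$. Suppose that $U(C)\to K_1(C)$ is surjective and that $C\otimes\ZZ$ is stably finite. Let $f_1$ and $f_2$ be projections in matrix algebras over $J$, and put $p_i=(1\oplus f_i)\otimes1_\ZZ$. Then, for $k\ge1$, one has $k[p_1]\le k[p_2]$ in $\Cu(B\otimes\ZZ)$ if and only if
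\begin{equation}\label{crit}
k([f_2]-[f_1])\in K_0(J)_++\partial K_1(C).
\end{equation}
\end{lem}

\begin{proof}
Suppose that $k[p_1]\le k[p_2]$. There is a projection $g$ over $B\otimes\ZZ$ such that $p_1^{\oplus k}\oplus g$ is Murray--von Neumann equivalent to $p_2^{\oplus k}$. In the quotient, $1_k\oplus\bar g$ is equivalent to $1_k$, so $\bar g=0$. Thus $k[f_2]-k[f_1]-[g]$ lies in the kernel of $K_0(J\otimes\ZZ)\to K_0(B\otimes\ZZ)$, which is $\partial K_1(C\otimes\ZZ)$.

The map $x\mapsto x\otimes1$ identifies the two six-term sequences \cite{JS}. It also identifies $K_0(J)_+$ with $K_0(J\otimes\ZZ)_+$, since $J$ is AF and $K_0(\ZZ)_+=\N$. This gives (\ref{crit}).

Conversely, suppose that $k[f_2]-k[f_1]=[g]+\partial[t]_1$, where $g$ is a projection over $J$ and $t\in U(C)$. Let $x\in B$ lift $t$, and choose a projection $e\in J$ with $\|(1-e)(1-x^*x)(1-e)\|<1$. The polar part $v$ of $x(1-e)$ belongs to $B$, lifts $t$, and satisfies $v^*v=1-e$. With $e'=1-vv^*$, one has $\partial[t]_1=[e]-[e']$. Since $J$ has cancellation,
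\[
f_1^{\oplus k}\oplus g\oplus e\ \sim\ f_2^{\oplus k}\oplus e' .
\]
Adding the equivalent projections $1_{k-1}\oplus(1-e)$ and $1_{k-1}\oplus(1-e')$, we get $(1\oplus f_1)^{\oplus k}\oplus g\sim(1\oplus f_2)^{\oplus k}$.
\end{proof}

\begin{exm}\label{toep}
Let $s$ be the unilateral shift. Let $B$ be the C*-algebra on $\ell^2\oplus\ell^2$ generated by $J=\KK\oplus\KK$ and $s^3\oplus s^{*2}$. Then $B/J\cong C(\mathbb T)$, and $\partial K_1(C(\mathbb T))$ is generated by $(-3,2)\in\Z^2=K_0(J)$.

The map $(m,n)\mapsto2m+3n$ identifies $K_0(J)/\partial K_1(C(\mathbb T))$ with $\Z$, and it sends $K_0(J)_+$ onto $\{0,2,3,4,\dots\}$. Let $f_1$ and $f_2$ be rank one projections in the first and the second copy of $\KK$. Then $[f_2]-[f_1]$ is sent to $1$. By Lemma \ref{proj}, in the Cuntz semigroup of the $\ZZ$-stable algebra $B\otimes\ZZ$,
\[
2[p_1]\le2[p_2],\qquad3[p_1]\le3[p_2],\qquad[p_1]\not\le[p_2].
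\]
This disproves \cite[Conjecture 5.6.18]{APT}.
\end{exm}

\begin{thm}\label{range}
Let $S$ be a numerical semigroup. There are a unital separable nuclear $\ZZ$-stable C*-algebra $A$ and projections $p,q$ in a matrix algebra over $A$ such that
\[
S([p],[q])=S .
\]
Moreover, $A$ has real rank zero and exactly one nontrivial ideal, and all quotients of $A$ are stably finite.
\end{thm}

\begin{proof}
Let $n_1,\dots,n_d$ be positive integers which generate $S$, with $d\ge2$. Define $\nu:\Z^d\to\Z$ by $\nu(m)=\sum_in_im_i$. This map is surjective. Let $L$ be its kernel, and choose $\delta_0$ with $\nu(\delta_0)=1$. Then $k\in S$ if and only if $k\delta_0\in\N^d+L$.

Let $J_0$ be the stable simple AF-algebra with $K_0(J_0)=\Q^d$, whose positive cone $P$ consists of $0$ and the vectors with all entries strictly positive. Note that $L\cap P=\{0\}$. Choose $N\ge 1$ such that $S$ contains every $k\ge N$, and put $\delta=\delta_0+\frac1N(1,\dots,1)$. We claim that, for $k\ge1$,
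\begin{equation}\label{S}
k\delta\in P+L\quad\text{if and only if}\quad k\in S .
\end{equation}
If $k\in S$, then $k\delta_0+m\in\N^d$ for some $m\in L$, and so $k\delta+m\in P$. Conversely, suppose that $k<N$ and that $k\delta+m\in P$ with $m\in L$. The entries of the integer vector $k\delta_0+m$ are at least $-k/N>-1$. So they are nonnegative, and $k\in S$.

Let $C$ be a unital simple A$\mathbb T$-algebra of real rank zero with $K_1(C)\cong L$; see \cite{E}. By the Universal Coefficient Theorem \cite{RS}, there is an extension
\[
0\to J_0\to B\to C\to0
\]
whose index map is the inclusion of $L$ in $\Q^d$. It does not split, since $L\ne0$. As $K_1(J_0)=0$, projections lift from $C$ to $B$, and $B$ has real rank zero \cite[Theorem 3.14 and Proposition 3.15]{BP}. Lift $1_C$ to a projection $e\in B$, and put $A=eBe$ and $J=eJ_0e$.

Since the extension does not split, $J\neq0$. So $J$ is a simple AF-algebra with the same ordered $K_0$-group as $J_0$, and $A/J=C$, with the same index map. A nonzero ideal of $A$ which meets $J$ trivially would give a splitting. Hence $J$ is the only nontrivial ideal of $A$.

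The algebra $A$ is unital, separable and nuclear, and it has real rank zero. The algebras $J$ and $C$ are simple and nonelementary, and they have finite nuclear dimension. So they are $\ZZ$-stable \cite{T}, and hence so is $A$.

The algebra $C$ has stable rank one. In particular, it is stably finite and $U(C)\to K_1(C)$ is surjective. If $v$ is an isometry in $M_n(A)$, then $\bar v$ is unitary, and the class of $1-vv^*$ in $K_0(J)$ lies in $L\cap P=\{0\}$. So $v$ is unitary, and $A$ is stably finite.

Finally, choose projections $f_1$ and $f_2$ over $J$ with $[f_2]-[f_1]=\delta$, and put $p=1\oplus f_1$ and $q=1\oplus f_2$. By Lemma \ref{proj}, (\ref{S}) and \ref{Z}, one has $S([p],[q])=S$.
\end{proof}

\end{document}
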